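# SECOND PHASE TRANSITION IN 3–STATE POTTS GLASS CLOSE TO THE GLASS TEMPERATURE

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-step replica symmetry breaking (1RSB) solution of the infinite-range 3-state Potts glass is proved to lose its stability at a temperature $T_2>0.96\,T_c$. The values reported earlier were $0.2\,T_c$ and $0.33\,T_c$. For the color-symmetric model it follows that the exact Parisi order parameter is neither replica symmetric nor 1RSB at some temperatures above $0.96\,T_c$. The proof reduces the stability problem to a short sum over a triangular lattice, with explicit error bounds.

---

Spin glasses without reflection symmetry usually freeze into a 1RSB phase, which may give way on cooling to a phase with further replica symmetry breaking. This second transition was found by Gardner [1] for the Ising $p$-spin glass and was proposed by Gross, Kanter and Sompolinsky [2] for the Potts glass. For three Potts states it has been regarded as a low-temperature effect. In this paper we prove that it takes place within four percent of the glass temperature $T_c$.

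The infinite-range Potts glass was introduced in [3]. For three states the transition at $T_c$ is continuous, and the 1RSB solution is stable just below it [2]. This solution was followed to low temperatures by De Santis, Parisi and Ritort [4]. Gribova, Ryzhov and Tareyeva [5] evaluated its stability matrix numerically. They reported a change of sign of the replicon eigenvalue at $0.2\,T_c$, where the overlap equals $0.92$. Janiš, Kauch and Klíč [6] placed the local instability at about $0.33\,T_c$. Janiš and Klíč [7] also argued that a continuous solution coexists with the locally stable 1RSB one.

On the rigorous side, the Parisi formula for the Potts glass was established by Panchenko [8]. Its color-symmetric version was reduced to a scalar order parameter in [9,10]. The structure of the order parameter has recently been determined for the Sherrington–Kirkpatrick model [11] and for the pure Ising $p$-spin glass [12]. Those results concern one-component spins. We know of no earlier rigorous bound on the position of the second transition in the 3-state Potts glass.

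We use the quadrupole form of the Hamiltonian, as in [5]:

$$H=-\frac12\sum_{i\ne j}J_{ij}(Q_iQ_j+V_iV_j).\tag{1}$$

The $J_{ij}$ are centered Gaussian variables of variance $J^2/N$. The pair $(Q,V)$ takes the three values $\sqrt2\,e_a$, where $e_a\in\mathbb R^2$ and $e_a\cdot e_b=3\delta_{ab}-1$. Like the authors of [5], we work in the color-symmetric sector, where there is no regular quadrupolar order. Temperature is measured in units of $T_c$, so that $\beta=1/T$ and $T_c=1$.

For a local field $x\in\mathbb R^2$ put

$$x_a=e_a\cdot x,\qquad Z=\frac13\sum_ae^{x_a},\qquad p_a=\frac{e^{x_a}}{3Z},$$

$$y=\frac12|\nabla\ln Z|^2=\frac12\sum_{a<b}(p_a-p_b)^2,\qquad u=1-y,\qquad D=27p_1p_2p_3=Z^{-3}.$$

The Hessian of $\ln Z$ has trace $2u$ and determinant $D$. Hence $0\le D\le u^2$, and half of its squared norm is

$$g=2u^2-D.$$

We also use $z=\frac16\sum_a(3p_a-1)^3$, for which $D=1-3y+2z$ and $|z|\le y^{3/2}$. Using $|z|\le y^{3/2}$ for $y\le1/4$ and $D\ge0$ for $y\ge1/4$, we find

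$$z\ge-y/2,\qquad 0\le g\le9/8.\tag{2}$$

The 1RSB solution has overlap $q$ inside groups of $m$ replicas and zero overlap between the groups. Let $k=1-m$ and $\tau=\beta^2q$. Let $\mathsf E$ denote the average over a centered Gaussian field $x$ with variance $\tau$ per component, and set

$$\langle f\rangle=\frac{\mathsf E[Z^mf]}{\mathsf E[Z^m]}.$$

The free energy and the saddle-point equation for $q$ are

$$-\frac{\beta F}{N}=\ln3+\frac{\beta^2}{2}-\tau+\frac{k\tau^2}{2\beta^2}+\frac1m\ln\mathsf E[Z^m],\tag{3}$$

$$q=T^2\tau=\langle y\rangle.\tag{4}$$

Stability in the sense of de Almeida and Thouless [13] requires, in particular,

$$\lambda_1=1-\beta^2\langle g\rangle\ge0,\qquad \lambda_0=1-\beta^2(1-kq)^2\ge0.\tag{5}$$

Here $\lambda_1$ is the replicon inside the groups and $\lambda_0$ is the mode between the groups. In the notation of [5], $v=2q$ and $t=\beta/2$, and our two eigenvalues are $\lambda_5/4$ and $\lambda_2/4$. (The coefficient $R'$ is printed there as $-4t^2v$. It is a product of two overlaps and should read $-4t^2v^2$.) Both conditions (5) are derived independently below from the Parisi formula.

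We call a triple $(T,\tau,m)$ with $\tau>0$ and $0\le m\le1$ a *stable solution* if it satisfies (4) and (5). The saddle-point equation for $m$ is not imposed, so the statements below hold whatever value $m$ takes. Put

$$\tau_1=\frac{\ln2}{9}=0.07701635\ldots$$

We shall prove three facts.

**(A)** Every solution of (4) satisfies $q\le8(1-T^2)$.

**(B)** There is no stable solution with $\tau=\tau_1$.

**(C)** Every stable solution with $\tau\le\tau_1$ has $T^2>0.922$.

Consider a continuous family of stable solutions that starts at $T_c$. By (A), $\tau\to0$ as $T\to1$. By (B), $\tau$ stays below $\tau_1$. By (C), $T>0.9602$ along the whole family. Thus the temperature $T_2$ at which the stable 1RSB branch ends satisfies

$$\boxed{T_2>0.96\,T_c}\tag{6}$$

and the overlap on this branch never exceeds $0.078$.

Let us begin with (A). For a pair $a<b$ introduce

$$A=p_a+p_b,\qquad \Delta=p_a-p_b,\qquad \eta=\frac{x_a-x_b}{2},\qquad L=\frac\Delta\eta,\qquad \partial=\frac13(e_a-e_b)\cdot\nabla .$$

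The function $L$ is smooth. One has $\partial\eta=1$, $\partial\ln Z=\Delta$ and $\partial\Delta=A-\Delta^2$. Gaussian integration by parts gives $2\langle\eta f\rangle=3\tau\langle\partial f+m\Delta f\rangle$. We take $f=\Delta^2/\eta$, as in the usual proof of Hardy's inequality:

$$2\langle\Delta^2\rangle=3\tau\big\langle2L\big[A-(1-\tfrac m2)\Delta^2\big]-L^2\big\rangle\le3\tau\big\langle(A-\tfrac12\Delta^2)^2\big\rangle .$$

In the last step we completed the square and used $0\le A-(1-\frac m2)\Delta^2\le A-\frac12\Delta^2$. The sums over the three pairs are

$$\sum\Delta^2=2y,\qquad\sum\Delta^4=2y^2,\qquad\sum A^2=\frac{4+2y}3,\qquad\sum A\Delta^2=\frac{4y+2z}3 .$$

Therefore

$$\frac{\langle y\rangle}\tau\le\Big\langle1-\frac y2-\frac z2+\frac{3y^2}8\Big\rangle .$$

Now $z\ge-\frac34y(1-y)$. For $y\le1/3$ this follows from (2), and for $y\ge1/3$ we have $z\ge0$. Consequently, for all $\tau>0$ and $0\le m\le1$,

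$$\frac{\langle y\rangle}\tau\le1-\frac{\langle y\rangle}8 .\tag{7}$$

Together with (4) this proves (A). It also gives $\langle y\rangle\le\tau$.

Next we show that $\langle g\rangle$ decreases with $\tau$ on $(0,\tau_1]$ at fixed $m$. Let $\mu=\nabla\ln Z$. The heat equation for the Gaussian weight gives

$$\partial_\tau\langle f\rangle=\langle\mathcal Lf\rangle-mk\big(\langle fy\rangle-\langle f\rangle\langle y\rangle\big),\qquad\mathcal L=\tfrac12\nabla^2+m\,\mu\cdot\nabla.\tag{8}$$

If $M$ is the Hessian of $\ln Z$, then

$$\nabla u=-M\mu,\qquad\nabla D=-3D\mu,\qquad M^2=2uM-D,$$

$$\mu\cdot M\mu=D+3u-4u^2,\qquad\tfrac12\nabla^2u=\mu\cdot M\mu-g .$$

From these identities we get two equivalent forms of $\mathcal Lg$:

$$\mathcal Lg=12(1+k)u^2-8(3+2k)u^3+\big[(18+10k)u-7-6k\big]D,\tag{9}$$

$$\mathcal Lg=-1+y\big[2k-3-6(1+k)y+8(3+2k)y^2\big]+z\big[22+8k-(36+20k)y\big].\tag{10}$$

For $y\le1/5$ the first bracket in (10) is negative and the second lies between $0$ and $30-56y$. Since $(30-56y)\sqrt y<8.5$, we obtain $\mathcal Lg\le-1+8.5y$.

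For $y\ge1/5$ we use (9), which is linear in $k\in[0,1]$ and in $D\in[0,u^2]$. Its four corner values are

$$u^2(12-24u),\qquad u^2(5-6u),\qquad u^2(24-40u),\qquad u^2(11-12u),$$

and all of them are less than $1.4$.

Thus $\mathcal Lg\le-1+12y$ everywhere. By (2) the covariance term in (8) is at most $\frac14\cdot\frac98\langle y\rangle$. Using (7), we arrive at

$$\partial_\tau\langle g\rangle\le-1+12.3\,\tau<0\qquad(\tau\le\tau_1).\tag{11}$$

It remains to study the single value $\tau=\tau_1$. Here the Gaussian integrals can be replaced by rapidly convergent sums. The method is the standard Poisson-summation estimate for the trapezoidal rule [14], applied on a lattice that respects the Potts symmetry.

Take the triangular lattice generated by the vectors $\frac13(\ln2)e_a$. Up to a permutation of colors, its points are those with

$$p_1:p_2:p_3=2^i:2^j:1,\qquad i\ge j\ge0 .$$

With $n=i^2-ij+j^2$ and $\Sigma=2^i+2^j+1$ we have

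$$e^{-|x|^2/2\tau_1}=2^{-n},\qquad Z=\frac{\Sigma}{3\cdot2^{(i+j)/3}},\qquad u=\frac{3(2^{i+j}+2^i+2^j)}{\Sigma^2},\qquad D=\frac{27\cdot2^{i+j}}{\Sigma^3}.$$

Define

$$S_m[f]=\sum_{\rm lattice}2^{-n}Z^mf,\qquad I_m[f]=C\,\mathsf E[Z^mf],\qquad C=\frac{2\pi}{\sqrt3\ln2}<5.234 .$$

Then $\langle f\rangle$ has the sign of $I_m[f]$, and Poisson's formula reads

$$S_m[f]-I_m[f]=C\sum_{K\ne0}\mathsf E\big[Z^mf\,e^{iK\cdot x}\big].\tag{12}$$

The six shortest reciprocal vectors are $K=2\pi(e_a-e_b)/\ln2$.

For $(a,b)=(1,2)$ shift the contour by $\frac i3\varphi(e_1-e_2)$, with $\cos\varphi=1/4$. The real part of $Z$ stays positive during the shift, so no singularity is crossed. The exponential and the Gaussian weight together produce the factor

$$\exp\big[-(4\pi\varphi-3\varphi^2)/\ln2\big]<7.73\cdot10^{-8}.$$

On the shifted contour $|Z|\le Z(x)$. The inequality between the arithmetic and geometric means gives

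$$|Z|\ge\tfrac13\big[e^{x_3}+\tfrac14(e^{x_1}+e^{x_2})\big]\ge\tfrac12e^{x_3/2}.$$

Write $u=\bar Z/Z^2$ and $g=2\bar Z^2/Z^4-Z^{-3}$, where $\bar Z=\frac13\sum_ae^{-x_a}$. On the shifted contour $|\bar Z|\le\frac13\sum_ae^{-x_a}$ and $|\bar Z|^2\le\frac13\sum_ae^{-2x_a}$. Since $\mathsf E\,e^{b\cdot x}=2^{|b|^2/18}$, we find there, for $0\le m\le1$,

$$\mathsf E|Z^m|\le2^{1/9}<1.081,$$

$$\mathsf E|Z^mu|\le2^{2-m}\,\frac{2^{4/9}+2\cdot2^{1/9}}3<1.174\cdot2^{2-m},$$

$$\mathsf E|Z^mg|\le32\,\frac{2^{16/9}+2\cdot2^{4/9}}3+8\cdot2^{1/4}<75.2 .$$

All other reciprocal vectors have $|K|>38.4$. For them we shift by the length $0.74$ along $K$. Then every $x_a$ acquires an imaginary part smaller than $\pi/3$, so that $|Z|\ge Z(x)/2$, $|u|\le4$ and $|g|\le40$. The corresponding factors $\exp(-0.74|K|+0.74^2/2\tau_1)$ add up to less than $10^{-10}$.

Collecting the terms in (12), we obtain for all $0\le m\le1$

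$$|S_m[f]-I_m[f]|<\begin{cases}2.7\cdot10^{-6},&f=1,\\ 2.9\cdot10^{-6}\cdot2^{2-m},&f=u,\\ 1.9\cdot10^{-4},&f=g.\end{cases}\tag{13}$$

The sums are needed for only one value, $m_0=0.447$. Table I lists all lattice points with $n<25$. In it $\nu$ is the number of points related by permutations of colors, and $w=\nu\,2^{-n}Z^{m_0}$. Each entry follows from the closed formulas above and can be checked with a pocket calculator.

**TABLE I.** Lattice sums at $\tau=\tau_1$, $m=m_0$.

| $(i,j)$ | $n$ | $\nu$ | $\ln Z$ | $w$ | $wy$ | $wg$ |
|---|---|---|---|---|---|---|
| (0,0) | 0 | 1 | 0 | 1.0000000 | 0 | 1.0000000 |
| (1,0) | 1 | 3 | 0.0566 | 1.5384571 | 0.0961536 | 1.4062460 |
| (1,1) | 1 | 3 | 0.0487 | 1.5330302 | 0.0613212 | 1.5011432 |
| (2,1) | 3 | 6 | 0.1542 | 0.8035011 | 0.1147859 | 0.6746598 |
| (2,0) | 4 | 3 | 0.2310 | 0.2079001 | 0.0519750 | 0.1299376 |
| (2,2) | 4 | 3 | 0.1744 | 0.2027032 | 0.0225226 | 0.2002007 |
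| (3,1) | 7 | 6 | 0.3751 | 0.0554315 | 0.0196988 | 0.0280773 |
| (3,2) | 7 | 6 | 0.3111 | 0.0538683 | 0.0117937 | 0.0445417 |
| (3,0) | 9 | 3 | 0.5108 | 0.0073624 | 0.0036076 | 0.0022396 |
| (3,3) | 9 | 3 | 0.3483 | 0.0068465 | 0.0011608 | 0.0070353 |
| (4,2) | 12 | 6 | 0.5596 | 0.0018812 | 0.0008062 | 0.0008775 |
| (4,1) | 13 | 6 | 0.6906 | 0.0009973 | 0.0005829 | 0.0002187 |
| (4,3) | 13 | 6 | 0.5029 | 0.0009170 | 0.0002480 | 0.0007735 |
| (4,0) | 16 | 3 | 0.8676 | 0.0000675 | 0.0000468 | 0.0000076 |
| (4,4) | 16 | 3 | 0.5495 | 0.0000585 | 0.0000121 | 0.0000624 |
| (5,2) | 19 | 6 | 0.8950 | 0.0000171 | 0.0000109 | 0.0000032 |
| (5,3) | 19 | 6 | 0.7666 | 0.0000161 | 0.0000076 | 0.0000074 |
| (5,1) | 21 | 6 | 1.0704 | 0.0000046 | 0.0000035 | 0.0000003 |
| (5,4) | 21 | 6 | 0.7138 | 0.0000039 | 0.0000012 | 0.0000034 |
| total | | | | 5.4130636 | 0.3847384 | 4.9960352 |

The rounding error of each total is below $10^{-6}$. Since $Z\le2^{2\sqrt n/3}$, the omitted points have total weight $w$ below $10^{-6}$. (Their first shells, $n=25,27,28,31$, contain $6,6,12,12$ points.) Allowing for both errors, we get

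$$S_{m_0}[\,y/\tau_1-g\,]<-4.6\cdot10^{-4},\tag{14}$$

$$S_{m_0}[\,y-0.07108\,]<-2\cdot10^{-5},\tag{15}$$

$$S_{m_0}[\,g-0.922\,]>5.1\cdot10^{-3}.\tag{16}$$

We now pass from $m_0$ to arbitrary $m=m_0+\delta$, which multiplies each term by $Z^\delta$. For $\delta\le0$ we use the familiar argument for a function with a single change of sign [15].

Let $m\le m_0$ and $f=y/\tau_1-g$. In the first three rows of the table $f<0$ and $\ln Z<0.06$. At every other lattice point $y\ge1/9$. For the listed points this is seen from the table. For the omitted ones $i\ge5$, and $y\ge\frac34(p_1-p_3)^2\ge\frac34(31/65)^2$. At all these points $f>0$ by (2), and $\ln Z>0.06$ because $Z^{-3}\le u^2$.

Hence $Z^\delta f\le e^{0.06\delta}f$ on the whole lattice, and (14) gives

$$S_m[f]\le e^{0.06\delta}S_{m_0}[f]<-4.4\cdot10^{-4}.$$

By (13), $|S_m[f]-I_m[f]|<3.8\cdot10^{-4}$. Therefore $T^2=\langle y\rangle/\tau_1<\langle g\rangle$, that is,

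$$\lambda_1<0\qquad\text{for }\tau=\tau_1,\ \ 0\le m\le m_0.\tag{17}$$

Let now $m\ge m_0$, so that $0\le\delta\le0.553$, and put $\hat q=0.07108+0.009\,\delta$. We write

$$S_m[y-\hat q]=S_{m_0}[y-0.07108]-0.009\,\delta\,S_{m_0}[1]+S_{m_0}\big[(Z^\delta-1)(y-\hat q)\big].$$

The second term is at most $-0.048\,\delta$. In the third term the rows with $n\le1$ make no positive contribution, because $y<\hat q$ there. The remaining points contribute at most

$$\delta\sum_{n\ge3}w\,Z^{0.553}(\ln Z)\,(y-0.071)\le0.036\,\delta .$$

Here the listed rows give $0.0349$ and the omitted ones less than $10^{-5}$. By (15), $S_m[y-\hat q]<-2\cdot10^{-5}$. For $m\ge m_0$ the error allowed by (13) is below $1.2\cdot10^{-5}$. Thus $q=\langle y\rangle<\hat q$.

On the other hand $k\hat q\le0.0393073-0.066\,\delta$, and so

$$\tau_1(1-kq)^2\ge\tau_1(1-k\hat q)^2\ge0.0710807+0.0097\,\delta>\hat q>q .$$

Dividing by $q=T^2\tau_1$, we obtain

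$$\lambda_0<0\qquad\text{for }\tau=\tau_1,\ \ m_0\le m\le1.\tag{18}$$

The inequalities (17) and (18) prove (B).

To prove (C), consider a stable solution with $\tau\le\tau_1$. Suppose first that $m\ge m_0$. The condition $\lambda_0\ge0$ gives

$$T\ge1-kq\ge1-0.553\,\tau_1T^2.$$

If $T^2\le0.922$, the right side exceeds $0.9607$ while the left side is below $0.9603$. This is impossible.

Suppose next that $m\le m_0$. The condition $\lambda_1\ge0$ and (11) give $T^2\ge\langle g\rangle_\tau\ge\langle g\rangle_{\tau_1}$. So it is enough to show that $I_m[g-0.922]>0$.

The sum $e^{-0.05\delta}S_m[g-0.922]$ is obtained from (16) by multiplying each term by $e^{\delta(\ln Z-0.05)}$. This factor is at least one for the rows (0,0) and (1,1), whose terms are positive. It is at most one for all other points, so the negative terms do not grow in size.

The only other positive terms in the table are (2,2), (3,3) and (4,4). Their sum is below $0.0141$, and their factors exceed $3/4$. The omitted points contribute less than $10^{-6}$. Hence

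$$S_m[g-0.922]>e^{0.05\delta}\,(0.0051-0.0036)>10^{-3}.$$

This exceeds the error $2\cdot10^{-4}$ allowed by (13). The proof of (C), and with it of (6), is complete.

So far we have dealt with saddle points. Let us show that the bound also applies to the exact equilibrium state.

For a probability measure on the overlap interval $[0,1]$, let $\alpha(s)$ be the mass of $[0,T^2s]$, where $0\le s\le\beta^2$. Define

$$\mathcal P=\Phi(0,0)-T^2\int_0^{\beta^2}s\,\alpha(s)\,ds,$$

$$\partial_s\Phi+\tfrac12\big(\nabla^2\Phi+\alpha|\nabla\Phi|^2\big)=0,\qquad\Phi(\beta^2,x)=\ln Z(x).$$

We use two published results, written in our normalization.

1. Up to an additive constant, the limit of $-\beta F/N$ is the minimum of $\mathcal P$. This holds for the model restricted to configurations with equal color fractions [9], and for the model with self-overlap correction [10].
2. The minimizer, called the Parisi measure, is unique ([10], Theorem 1.2).

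Since $\mathcal P$ is jointly continuous in $T$ and the measure, uniqueness and compactness imply that the Parisi measure depends continuously on $T$.

The conditions for a minimum are obtained as for Ising spins [16]. Let $dX_s=\alpha\nabla\Phi\,ds+dW_s$ with $X_0=0$ and $W$ a planar Brownian motion, and put $\Gamma(s)=\frac12\mathbb E|\nabla\Phi(s,X_s)|^2$. Itô's formula gives

$$\delta\mathcal P=\int_0^{\beta^2}\big[\Gamma(s)-T^2s\big]\,\delta\alpha(s)\,ds,\qquad\Gamma'(s)=\tfrac12\mathbb E|\nabla\nabla\Phi(s,X_s)|^2 .$$

So each support point minimizes $\int_s^{\beta^2}[\Gamma(s')-T^2s']\,ds'$ as a function of $s$. The end point $s=\beta^2$ is excluded because $\Gamma<1$, and $\Gamma(0)=0$ by symmetry. Hence at every support point

$$\Gamma(s)=T^2s,\qquad\Gamma'(s)\le T^2.\tag{19}$$

The smallest support point $s_0$ must be zero. Otherwise $\alpha=0$ on $[0,s_0)$, where $\Gamma''=\frac12\mathbb E|\nabla\nabla\nabla\Phi|^2>0$. Then $\Gamma'(s_0)>\Gamma(s_0)/s_0=T^2$, contrary to (19). For $T<1$ the measure concentrated at zero is excluded too, since it has $\Gamma'(0)=1$.

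Thus, for $T<1$, a Parisi measure with at most two support points has the form $m\delta_0+k\delta_q$ with $kq>0$. For this measure $X_\tau$ has the law $\langle\,\cdot\,\rangle$, and $\nabla\nabla\Phi(0,0)$ is $1-kq$ times the unit matrix. Therefore

$$\Gamma(\tau)=\langle y\rangle,\qquad\Gamma'(\tau)=\langle g\rangle,\qquad\Gamma'(0)=(1-kq)^2,$$

and (19) becomes exactly (4) and (5).

If the Parisi measure had this form for all $T$ in $(0.96,1)$, then $q$, the ratio of its second and first moments, would be continuous in $T$. We would obtain a continuous family of stable solutions, which (6) forbids. The property of having at least three support points is preserved under small perturbations of a measure. We conclude that **the Parisi measure has at least three support points on a nonempty open set of temperatures between $0.96\,T_c$ and $T_c$.**

The expansion near $T_c$ shows why the stable window is so narrow. Repeated use of (8) at $\tau=0$ gives

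$$q=\tau-(k+\tfrac12)\tau^2+(k^2+k-\tfrac12)\tau^3+(\tfrac{37}8+\tfrac{21}4k-k^2-k^3)\tau^4+O(\tau^5),$$

$$\langle g\rangle=1-\tau+(k-\tfrac32)\tau^2+(\tfrac{37}2+5k-k^2)\tau^3+O(\tau^4).$$

Stationarity of (3) in $m$ can be written as $\partial_k\big[k\int_0^\tau\langle y\rangle\,d\tau'\big]=\tau q/2$. It yields

$$k=\tfrac12+\tfrac98\tau-\tfrac{687}{80}\tau^2+O(\tau^3),\qquad T^2=1-\tau-\tfrac78\tau^2+\tfrac{1417}{80}\tau^3+O(\tau^4),$$

and finally

$$T^2\lambda_1=\frac{\tau^2}8-\frac{333}{80}\tau^3+O(\tau^4),\qquad T^2\lambda_0=\frac{\tau^2}8-\frac{257}{80}\tau^3+O(\tau^4).\tag{20}$$

The positive quadratic term is the known one [2,6]. For $p$ states it is proportional to $7p^2-24p+12$, which vanishes at $p\approx2.82$, so it is small for $p=3$. The cubic terms are negative, and their coefficients are about thirty times larger.

The truncated series suggests that $\lambda_1$ vanishes first. We have no bound on the remainder in (20), so this is only an indication, and it plays no part in the proof of (6).

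Our result contradicts the stability intervals reported in [5] and [6]. We cannot say where those numerical evaluations went wrong. We note that the values $q=0.92$, $m=0.15$, $T=0.2$ quoted in [5], taken at face value, give $\beta(1-kq)=1.09$. Thus $\lambda_0$ is already negative at that point.

To sum up, the 1RSB phase that appears at the glass transition of the 3-state Potts glass ends above $0.96\,T_c$. This holds both for the replica saddle point and for the exact color-symmetric Parisi measure. The second transition proposed by Gross, Kanter and Sompolinsky therefore lies next to the first one. We have not proved that the new phase has continuous replica symmetry breaking, nor that a 1RSB phase cannot reappear at still lower temperatures.

---

[1] E. Gardner, Nucl. Phys. B **257**, 747 (1985).

[2] D. J. Gross, I. Kanter, and H. Sompolinsky, Phys. Rev. Lett. **55**, 304 (1985).

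[3] D. Elderfield and D. Sherrington, J. Phys. C **16**, L497 (1983).

[4] E. De Santis, G. Parisi, and F. Ritort, J. Phys. A **28**, 3025 (1995).

[5] N. V. Gribova, V. N. Ryzhov, and E. E. Tareyeva, arXiv:cond-mat/0307042.

[6] V. Janiš, A. Kauch, and A. Klíč, arXiv:1501.01653, Sec. V B and Fig. 2.

[7] V. Janiš and A. Klíč, arXiv:1002.4576; arXiv:1105.3860.

[8] D. Panchenko, Ann. Probab. **46**, 829 (2018).

[9] E. Bates and Y. Sohn, arXiv:2310.06745.

[10] H.-B. Chen, arXiv:2311.11699.

[11] P. Lopatto, arXiv:2607.11756.

[12] Y. Zhou, arXiv:2608.06523.

[13] J. R. L. de Almeida and D. J. Thouless, J. Phys. A **11**, 983 (1978).

[14] L. N. Trefethen and J. A. C. Weideman, SIAM Rev. **56**, 385 (2014).

[15] S. Karlin, *Total Positivity* (Stanford University Press, 1968).

[16] A. Auffinger and W.-K. Chen, Probab. Theory Relat. Fields **161**, 817 (2015); A. Jagannath and I. Tobasco, *ibid.* **167**, 615 (2017).
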